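\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\val}[1]{\left\|#1\right\|}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ul}{\underline}

\title{Kunen's Theorem in Intuitionistic Set Theory\\ and in Implicative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that giving up excluded middle does not weaken Reinhardt's axiom. Intuitionistic set theory with an elementary embedding $j:V\to V$, of which one only denies that it is the identity, is equiconsistent with $\ZF$ plus a Reinhardt cardinal. No critical point is assumed. The proof rests on a complete Boolean algebra which reflects well-foundedness and whose elements are all fixed by $j$. We deduce that Kunen's theorem is provable in $\IZF$ from Zorn's lemma. We also prove that it holds in every implicative model over $\ZFC$, and hence in the models of set theory coming from forcing and from all the usual forms of realizability.
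\end{abstract}

\section{Introduction}
Reinhardt proposed the existence of a nontrivial elementary embedding $j:V\to V$ as a large cardinal axiom, and Kunen \cite{Kunen} refuted it in $\ZFC$. Since then one has asked which ingredients of the refutation are needed. The axiom of foundation cannot simply be dropped \cite{DGHJ}. Forcing does not help, as shown by Woodin and by Hamkins, Kirmayer and Perlmutter \cite{HKP}. The role of choice is a long-standing problem. (A refutation in $\ZF$ is claimed in the preprint \cite{McCallum}; nothing below depends on that claim.)

Excluded middle enters the refutation in its very first step, where one takes the least ordinal moved by $j$. Intuitionistic ordinals satisfy no least element principle. For this reason the theory of large sets, from Friedman and \v{S}\v{c}edrov \cite{FS84} to Ziegler \cite{Ziegler} and Jeon and Matthews \cite{JM}, obtains its lower bounds by \emph{postulating} a critical point: a transitive set $K$, fixed pointwise, with $K\in j(K)$. Such a set survives the double negation translation. There is no evident reason why the bare statement $\neg\forall x\,(j(x)=x)$ should survive it. The translation identifies sets which are intuitionistically different, and $\forall x\,\neg\neg(j(x)=x)$ is logically compatible with $\neg\forall x\,(j(x)=x)$.

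This leaves room for a cheap intuitionistic model of Reinhardt's axiom. Realizability is the obvious place to look for one, since it often refutes a universal statement all of whose instances are true. Maschio and Miquel \cite{MM} gathered forcing, intuitionistic realizability and classical realizability into a single construction of \emph{implicative models} of set theory. By a theorem of Miquel \cite{Miq2}, implicative algebras account for every $\mathbf{Set}$-based tripos.

In this paper we show that no cheap model exists. Our main result, Theorem~\ref{main}, is proved inside intuitionistic set theory: every elementary embedding $j:V\to V$ lifts to certain Boolean-valued models, and if it is the identity in all of them then it is the identity. It has three consequences.
\begin{enumerate}
\item Reinhardt's axiom in its weakest intuitionistic form has exactly the consistency strength of a Reinhardt cardinal (Corollary~\ref{equicon}).
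\item Kunen's theorem follows in $\IZF$ from Zorn's lemma (Corollary~\ref{zorn}), a principle which does not imply excluded middle \cite{Grayson,Bell}.
\item In every implicative model over $\ZFC$, the only elementary self-embedding is the identity (Theorem~\ref{rigid}). No assumption on the algebra is needed besides the size bound of \cite{MM}, and the model need not satisfy any choice principle.
\end{enumerate}

Some of our tools are known. Boolean algebras of biorthogonally closed sets are familiar from phase semantics \cite{Girard}. Testing inductive well-foundedness with a generic descending sequence is a standard idea in sheaf semantics, emphasized in particular by Blechschmidt. The observation that a tree embeds into its image under $j$ is folklore. In Section~\ref{s:imp} we use a variant of Krivine's ultrafilter \cite{Krivine}, for which we give a new and self-contained construction, and we finish with Woodin's proof of Kunen's theorem (see \cite[\S23]{Kanamori}). The central new step is that one algebra satisfies both Lemma~\ref{reflect} and Lemma~\ref{fixed}.

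\section{Set theory with an elementary embedding}
As in \cite{MM}, the theory $\IZF$ is based on intuitionistic logic and has the axioms of Extensionality, Pairing, Union, Powerset and Infinity, together with the schemas of Separation, Collection and $\in$-Induction. Adding excluded middle gives $\ZF$.

We obtain $\IZF(j)$ and $\ZF(j)$ by adding a unary function symbol $j$, allowing it in the three schemas, and adding
$$\forall\ul{x}\,\bigl(\varphi(x_1,\ldots,x_n)\leftrightarrow\varphi(jx_1,\ldots,jx_n)\bigr)$$
for every formula $\varphi$ not containing $j$. We write $\Id$ for the sentence $\forall x\,(jx=x)$. Thus $\ZF(j)+\neg\Id$ is the theory of a Reinhardt cardinal, and Kunen's theorem says that $\ZF(j)$ with the axiom of choice proves $\Id$.

By elementarity, $j$ commutes with every operation definable without $j$. In particular $j\omega=\omega$ and, by induction, $jn=n$ for $n\in\omega$.

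\begin{lemma}[$\IZF(j)$]\label{closed}
Every set belongs to a transitive set $L$ such that $jL=L$.
\end{lemma}
\begin{proof}
Define $V_a:=\bigcup_{y\in a}\mathcal{P}(V_y)$ by $\in$-recursion. By $\in$-induction, $V_a$ is transitive and $a\subseteq V_a$. Moreover $V_a\subseteq V_{ja}$. Indeed, if $y\in a$ then $jy\in ja$, so the induction hypothesis gives $\mathcal{P}(V_y)\subseteq\mathcal{P}(V_{jy})\subseteq V_{ja}$.

Given $x$, define $s(0):=\{x\}$ and $s(n+1):=j(s(n))$. The sequence $s$ is a set because $j$ is allowed in the schemas. Let $L:=\bigcup_{n\in\omega}V_{s(n)}$. Since $(js)(n)=j(s(n))=s(n+1)$, we get $jL=\bigcup_{n\in\omega}V_{s(n+1)}=L$.
\end{proof}

\section{Boolean-valued models over an intuitionistic universe}\label{s:bool}
We work in $\IZF$. A \emph{complete Boolean algebra} is a complete Heyting algebra in which $\neg\neg b=b$ for all $b$. We do not require $0\neq1$.

Given such an algebra $B$, the class $V^B$ of \emph{names} is generated by the rule that a function from a set of names to $B$ is a name. We write $\partial_0(\tau)$ for the domain of $\tau$. Formulas receive values $\val{\varphi}_B$ in the usual way. The canonical name of $x$ is $\check{x}:=\{(\check{y},1)\mid y\in x\}$, so that $\val{\tau\in\check{x}}_B=\bigvee_{y\in x}\val{\tau=\check{y}}_B$.

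We use Grayson's soundness theorem \cite{Grayson}: \emph{for each theorem $\varphi$ of $\IZF$, the theory $\IZF$ proves that $\varphi$ has value $1$ over every complete Heyting algebra}. Over a Boolean algebra, excluded middle has value $1$ too. The verification of the three schemas uses only that $\val{\varphi}_B$, as a function of its parameters, respects equality and may occur in the ambient schemas. It therefore applies without change when the language is enlarged by symbols with these two properties.

In $\IZF(j)$, we say that $B$ is \emph{fixed} if $j$ sends $B$ and its order to themselves and $jb=b$ for every $b\in B$. In this case $j$ sends names to names, and we interpret the symbol $j$ in $V^B$ by $\tau\mapsto j\tau$.

\begin{lemma}[$\IZF(j)$]\label{lift}
If $B$ is fixed, every axiom of $\ZF(j)$ has value $1$ in $V^B$. Moreover $j(\check{x})$ is the canonical name of $jx$.
\end{lemma}
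\begin{proof}
Let $\varphi$ be a formula without $j$. Its value is defined from $B$ and the parameters by a formula without $j$. Hence
$$\val{\varphi(j\tau_1,\ldots,j\tau_n)}_B=j\bigl(\val{\varphi(\tau_1,\ldots,\tau_n)}_B\bigr)=\val{\varphi(\tau_1,\ldots,\tau_n)}_B.$$
This gives elementarity. Applied to $x=y$, it shows that the interpretation of $j$ respects equality, so the schemas hold for formulas containing $j$. Finally, $x\mapsto\check{x}$ is definable from $B$ without $j$.
\end{proof}

\section{The algebra of descents}
We work in $\IZF$ and fix a set $L$. A \emph{condition} is a finite, possibly empty, list
$$p=\bigl((R_1,a_1),\ldots,(R_n,a_n)\bigr)\qquad\text{with }R_i\subseteq L\times L\text{ and }a_i\in L.$$
One may read $p$ as the claim that, for each $i$, there is an endless $R_i$-descent from $a_i$. Let $P$ be the set of conditions, and write $pq$ for concatenation. For $p$ as above, put
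$$p'\lhd p\quad\text{iff}\quad p'=\bigl((R_1,a'_1),\ldots,(R_n,a'_n)\bigr)\text{ with }a'_i\,R_i\,a_i\text{ for all }i.$$

Recall that a subset $X$ is \emph{progressive} for a relation if it contains every element all of whose predecessors are in $X$. An element is \emph{accessible} if it belongs to every progressive subset. By Separation, induction on the accessible elements is available for all formulas.

A condition is \emph{null} if it is accessible for $\lhd$. We write $\Null$ for the set of null conditions. For $U\subseteq P$ we define
$$U^{\perp}:=\{q\in P\mid pq\in\Null\text{ for all }p\in U\},\qquad B_L:=\{U\subseteq P\mid U=U^{\perp\perp}\}.$$

\subsection{Useful lemmas}
A relation $Z$ on $P$ is a \emph{simulation} if, whenever $p\,Z\,q$ and $p'\lhd p$, there is $q'\lhd q$ with $p'\,Z\,q'$.

We write $p\sqsubseteq q$ if for each entry $(S,b)$ of $q$ there are an entry $(R,a)$ of $p$ and a function $h:L\to L$ such that $h(a)=b$ and $y\,R\,x$ implies $h(y)\,S\,h(x)$.

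\begin{lemma}\label{null}\leavevmode
\begin{enumerate}
\item If $Z$ is a simulation, $p\,Z\,q$ and $q$ is null, then $p$ is null.
\item If $p\sqsubseteq q$ and $q$ is null, then $p$ is null.
\item If $pq$ is null and $q'\lhd q$, then $pq'$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set of those $q$ such that every $p$ with $p\,Z\,q$ is null is progressive.

(ii) We check that $\sqsubseteq$ is a simulation. Let $p\sqsubseteq q$ and $p'\lhd p$. For each of the finitely many entries $(S,b)$ of $q$, choose an entry $(R,a)$ of $p$ and a function $h$ as in the definition. Let $(R,a')$ be the corresponding entry of $p'$, and replace $(S,b)$ by $(S,h(a'))$. The resulting list $q'$ satisfies $q'\lhd q$ and $p'\sqsubseteq q'$.

(iii) The set of pairs $(pq',pq)$ with $q'\lhd q$ is a simulation. Indeed, a predecessor of $pq'$ has the form $p'q''$ with $p'\lhd p$ and $q''\lhd q'$. It is related to $p'q'$, which is a predecessor of $pq$.
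\end{proof}

By (ii), nullity is unaffected by permuting or repeating entries, and it is preserved by adding entries. In particular $U\mapsto U^{\perp\perp}$ is a closure operator, whose closed sets are the sets of the form $X^{\perp}$. Since $p\sqsubseteq q$ implies $rp\sqsubseteq rq$, we also have
\begin{equation}\label{down}
U\in B_L,\quad q\in U,\quad p\sqsubseteq q\qquad\Longrightarrow\qquad p\in U.
\end{equation}

\begin{lemma}\label{algebra}
Ordered by inclusion, $B_L$ is a complete Boolean algebra. Its least element is $\Null$, and $\neg U=U^{\perp}$.
\end{lemma}
\begin{proof}
The closed sets form a complete lattice in which meets are intersections and joins are closures of unions. The least element is $P^{\perp}=\Null$. For closed $U,U'$, the set
$$U\to U':=\{p\mid pq\in U'\text{ for all }q\in U\}=\{qr\mid q\in U,\ r\in U'^{\perp}\}^{\perp}$$
is closed. Let $X$ be closed. If $X\cap U\subseteq U'$, then for $p\in X$ and $q\in U$ we have $pq\in X\cap U$ by \eqref{down}, so $X\subseteq U\to U'$. Conversely, if $X\subseteq U\to U'$ and $p\in X\cap U$, then $pp\in U'$, so $p\in U'$ by \eqref{down}. Thus $\to$ is a Heyting implication. Finally $\neg U=U\to\Null=U^{\perp}$, whence $\neg\neg U=U$.
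\end{proof}

\subsection{Reflection of well-foundedness}
For any complete Boolean algebra $B$ one can consider the relation $\val{\check{y}\in\check{x}}_B=1$. Intuitionistically it is coarser than membership, and it need not be well-founded. For $B_L$ it is well-founded on $L$, because it is itself one of the relations from which conditions are built.

\begin{lemma}\label{reflect}
For $x,y\in L$, let $y\,R\,x$ mean $\val{\check{y}\in\check{x}}_{B_L}=1$. Then every element of $L$ is accessible for $R$.
\end{lemma}
\begin{proof}
The relation $R$ is a subset of $L\times L$. So for $x\in L$ we have the one-entry condition $p_x:=((R,x))$ and the element $U_x:=\{p_x\}^{\perp\perp}$ of $B_L$. We claim that
\begin{equation}\label{descent}
U_x\leq\bigvee_{y\,R\,x}U_y.
\end{equation}
The right side is $\{p_y\mid y\,R\,x\}^{\perp\perp}$. So let $q$ be such that $p_yq$ is null whenever $y\,R\,x$. We must show that $p_xq$ is null. Each predecessor of $p_xq$ has the form $p_yq'$ with $y\,R\,x$ and $q'\lhd q$, and is null by Lemma~\ref{null}(iii). This proves \eqref{descent}.

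Let $Y$ be the name with domain $\{\check{x}\mid x\in L\}$ given by $Y(t):=\bigvee\{U_x\mid x\in L,\ \check{x}=t\}$. If $y\,R\,x$, then $U_y\leq\val{\check{y}\in Y\wedge\check{y}\in\check{x}}$. By \eqref{descent}, the formula $\forall v\in Y\,\exists u\in Y\,(u\in v)$ has value $1$. By $\in$-Induction in $V^{B_L}$, the formula $\forall v\,(v\notin Y)$ has value $1$.

Hence $U_x=\Null$ for every $x\in L$, so $p_x$ is null. The predecessors of $p_x$ are exactly the $p_y$ with $y\,R\,x$, so $x$ is accessible for $R$.
\end{proof}

\subsection{The action of the embedding}
The embedding may move elements of $L$, and therefore conditions. It nevertheless fixes every closed set of conditions.

\begin{lemma}[$\IZF(j)$]\label{fixed}
If $jL=L$, then $B_L$ is fixed.
\end{lemma}
\begin{proof}
The sets $P$, $\Null$ and $B_L$ are definable from $L$ without $j$, so $j$ sends each of them to itself. For the same reason $j(U^{\perp})=(jU)^{\perp}$.

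Let $p=((R_1,a_1),\ldots,(R_n,a_n))$. Then $jp=((jR_1,ja_1),\ldots,(jR_n,ja_n))$. The restriction of $j$ to $L$ is a set by Separation, and it maps $L$ into $jL=L$. Moreover $y\,R_i\,x$ implies $(jy)\,(jR_i)\,(jx)$. Therefore $p\sqsubseteq jp$.

Now let $U\in B_L$, so that $jU\in B_L$. If $p\in U$, then $jp\in jU$, and so $p\in jU$ by \eqref{down}. Thus $U\subseteq jU$. The same argument applied to $U^{\perp}$ gives $U^{\perp}\subseteq(jU)^{\perp}$. Hence $jU=(jU)^{\perp\perp}\subseteq U^{\perp\perp}=U$.
\end{proof}

\begin{theorem}\label{main}
The theory $\IZF(j)$ proves the following. Let $L$ be a transitive set with $jL=L$. Then $B_L$ is a fixed complete Boolean algebra, and if $\val{\Id}_{B_L}=1$, then $jx=x$ for every $x\in L$. Consequently, $\Id$ holds if and only if $\val{\Id}_B=1$ for every fixed complete Boolean algebra $B$.
\end{theorem}
\begin{proof}
The algebra $B_L$ is fixed by Lemma~\ref{fixed}. Assume $\val{\Id}_{B_L}=1$, and let $R$ be the relation of Lemma~\ref{reflect}. We prove $jx=x$ by induction along $R$. So suppose that $jy=y$ whenever $y\,R\,x$.

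If $y\in x$, then $y\in L$ and $y\,R\,x$. Hence $y=jy\in jx$.

Conversely, let $y\in jx$. Since $jx\in L$ and $L$ is transitive, $y\in L$. By Lemma~\ref{lift} we have $\val{\check{y}\in j(\check{x})}=1$, and by assumption $\val{j(\check{x})=\check{x}}=1$. Hence $y\,R\,x$. So $jy=y\in jx$, and elementarity gives $y\in x$. By Extensionality, $jx=x$.

In the last assertion, one direction is immediate and the other now follows from Lemma~\ref{closed}.
\end{proof}

\section{Relationship with the classical theories}
\subsection{The case without choice}
\begin{corollary}\label{equicon}
$\IZF(j)$ proves $\Id$ if and only if $\ZF(j)$ proves $\Id$. The theory $\IZF(j)+\neg\Id$ is equiconsistent with $\ZF$ plus a Reinhardt cardinal.
\end{corollary}
\begin{proof}
Suppose that $\ZF(j)$ proves $\Id$. By Lemma~\ref{lift}, $\IZF(j)$ proves that $\val{\Id}_B=1$ for every fixed $B$. By Theorem~\ref{main} it proves $\Id$. In particular, if $\ZF(j)+\neg\Id$ is inconsistent, so is $\IZF(j)+\neg\Id$. The converses hold because $\IZF(j)$ is contained in $\ZF(j)$.
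\end{proof}
The same therefore holds for the stronger nontriviality assumptions $\exists x\,(jx\neq x)$ and $\exists x\,(x\in jx)$, since each implies $\neg\Id$ and follows from it classically. Notice also that any refutation of Reinhardt cardinals in $\ZF$ yields an intuitionistic proof of the positive statement $\Id$, and not only of its double negation.

\subsection{The case of Zorn's lemma}
We take Zorn's lemma in the following form: if every chain of a poset has a least upper bound, then the poset has an element $m$ such that $m\leq x$ implies $m=x$.

\begin{corollary}\label{zorn}
$\IZF(j)$ with Zorn's lemma proves $\Id$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lift}, Theorem~\ref{main} and Kunen's theorem, it is enough to show that the axiom of choice has value $1$ over every complete Boolean algebra $B$. We check that the usual maximality argument is intuitionistically valid.

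Let $\tau$ be a name, $X:=\partial_0(\tau)$ and $Y:=\bigcup_{t\in X}\partial_0(t)$. Consider the functions $f:X\times Y\to B$ such that
$$f(t,y)\leq\val{y\in t}\qquad\text{and}\qquad f(t,y)\wedge f(t',y')\wedge\val{t=t'}\leq\val{y=y'}.$$
Order them pointwise. By distributivity they are closed under pointwise joins of chains, so there is a maximal one, $f$. Put $d(t):=\bigvee_{t',y'}\bigl(f(t',y')\wedge\val{t=t'}\bigr)$.

Fix $(t,y)\in X\times Y$, let $b:=\val{y\in t}\wedge\neg d(t)$, and define
$$g(t',y'):=f(t',y')\vee\bigl(b\wedge\val{t=t'}\wedge\val{y=y'}\bigr).$$
Then $g$ satisfies both requirements; in the second, the mixed terms vanish because $b\wedge d(t)=0$. By maximality $g=f$. So $b\leq f(t,y)\leq d(t)$, whence $b=0$ and $\val{y\in t}\leq d(t)$.

Thus the name for the set of pairs $(t,y)$, weighted by $f$, denotes with value $1$ a function which selects an element of each inhabited member of $\tau$.
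\end{proof}

\section{Embeddings of implicative models}\label{s:imp}
We now adopt the setting of \cite{MM}. The metatheory is $\ZFC$, the cardinal $\kappa$ is strongly inaccessible, and $\mathbb{A}=(A,\leq,\to,\Sigma)$ is an implicative algebra with $|A|<\kappa$. The model $\W$ is the $\kappa$-th level of the hierarchy obtained by iterating the formation of partial functions into $A$. Membership is interpreted by
$$x\in_{\W}y:=\exists_{t\in\partial_0(y)}\bigl(y(t)\times(t=_{\W}x)\bigr),$$
and a sentence is \emph{valid} if its value is in $\Sigma$.

It is proved in \cite{MM} that intuitionistic logic is sound for validity and that the axioms of $\IZF$ are valid. The proofs of the schemas use only that the value of a formula respects $=_{\W}$. They therefore apply to any expansion of the language with this property.

We use the pairing combinator $\mathbf{p}$, the combinator $\mathbf{e}$, and the following two rules of \cite{MM}:
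\begin{enumerate}
\item if $t:a_i$ for some $i\in I$, then $\mathbf{e}t:\exists_{i\in I}a_i$;
\item if $t:\exists_{i\in I}a_i$ and $x:a_i\vdash u:b$ for all $i\in I$, then $t(\lambda x.u):b$.
\end{enumerate}

An \emph{elementary self-embedding} of $\W$ is an arbitrary function $J:\W\times\W\to A$ for which the following are valid: $J$ respects equality; $\forall x\exists!y\,J(x,y)$; and each instance of elementarity for the function $j$ with graph $J$. We fix such a $J$. Then $\W$ validates $\IZF(j)$.

By Theorem~\ref{main}, we have to rule out a Reinhardt cardinal in the Boolean-valued models built inside $\W$. These need not satisfy choice. We shall instead transport into them enough of the structure of the ground model.

\subsection{A sort of indices}
Fix a bijection $w:\kappa\to\W$ which lists $\W$ level by level, so that $w(\eta)\in\partial_0(w(\xi))$ implies $\eta<\xi$. For $\xi<\kappa$, let $\widehat{\xi}\in\W$ be the function with domain $\{\widehat{\eta}\mid\eta<\xi\}$ and constant value $\top$.

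We add to the language a sort of \emph{indices} $\xi,\eta,\zeta,\theta,\ldots$, whose quantifiers are interpreted by the operations $\forall$ and $\exists$ of $\mathbb{A}$ over $\kappa$. There is no equality on this sort. We also add:
\begin{enumerate}
\item a function symbol for every function $\kappa^n\to\kappa$;
\item the set-valued function symbols $w(\xi)$ and $\widehat{\xi}$;
\item for every relation $\Phi\subseteq\kappa^n$, an atomic formula $[\Phi(\ul{\xi})]$, whose value is $\exists_{i\in I}\top$, where $I$ is a singleton if $\Phi(\ul{\xi})$ is true and is empty otherwise.
\end{enumerate}
Everything between square brackets is thus read in the metatheory. The three schemas remain valid in this language.

\begin{lemma}\label{indices}
The universal closures of the following formulas are valid.
\begin{enumerate}
\item $[\Phi_1]\wedge\cdots\wedge[\Phi_n]\to[\Phi]$, whenever $\Phi_1,\ldots,\Phi_n$ imply $\Phi$ for all values of the variables. Also $\neg[\Phi]$, whenever $\Phi$ is always false.
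\item $\exists\xi\,(x=w(\xi))$, and $x\in w(\xi)\to\exists\eta\,([\eta<\xi]\wedge x=w(\eta))$.
\item $x\in\widehat{\xi}\leftrightarrow\exists\eta\,([\eta<\xi]\wedge x=\widehat{\eta})$.
\item $\exists\zeta\,\psi(\zeta,\ul{\xi})\to\exists\zeta\,([\zeta\in F_\psi(\ul{\xi})]\wedge\psi(\zeta,\ul{\xi}))$. Here $\psi$ is any formula without free set variables, and $F_\psi$ is a suitable function whose values are subsets of $\kappa$ of size at most $|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Phi$ is true, then $\mathbf{e}\top:[\Phi]$. If $u:[\Phi]$, then to obtain $u(\lambda z.t):b$ it suffices to check $t:b$ under the assumption that $\Phi$ is true. Hence (i) is realized by
$$\lambda u_1\ldots u_n.\,u_1(\lambda z.\cdots u_n(\lambda z.\mathbf{e}\top))$$
in curried form, and by $\lambda u.u(\lambda z.z)$ respectively.

The first formula in (ii) follows from reflexivity of equality and surjectivity of $w$. The second, and the forward direction of (iii), are realized by $\lambda u.u(\lambda v.\mathbf{e}(\mathbf{p}(\mathbf{e}\top)(\mathbf{p}_2v)))$, where $\mathbf{p}_1,\mathbf{p}_2$ are the projections. The backward direction of (iii) is realized by $\lambda u.u(\lambda v.(\mathbf{p}_1v)(\lambda z.\mathbf{e}(\mathbf{p}\top(\mathbf{p}_2v))))$.

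For (iv), let $F_\psi(\ul{\xi})$ contain one $\zeta$ for each element of $A$ which occurs as the value of some $\psi(\zeta,\ul{\xi})$. A realizer is $\lambda u.u(\lambda v.\mathbf{e}(\mathbf{p}(\mathbf{e}\top)v))$.
\end{proof}

We now reason intuitionistically inside $\W$. Let $L$ be transitive with $jL=L$, let $B:=B_L$, and let $N$ be the Boolean-valued model $V^B$. We give $N$ the same indices and index functions. Index quantifiers are interpreted by meets and joins, and $[\Phi]$ receives the value $\bigvee\{1\mid[\Phi]\}$. We also give $N$ a symbol for the map sending $\xi$ to the canonical name of $\widehat{\xi}$, and we write $\rho(\xi)$ for the rank, computed in $N$, of the set so named.

By Section~\ref{s:bool}, $N$ satisfies $\ZF(j)$, with the three schemas for this whole language.

\begin{lemma}\label{N}
There is an index $\beta$ with $[\omega\leq\beta]$ such that the following have value $1$ in $N$.
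\begin{enumerate}
\item The formulas of Lemma~\ref{indices}(i).
\item $\rho(\xi)=\sup\{\rho(\eta)+1\mid[\eta<\xi]\}$.
\item The values of $\rho$ are unbounded in the ordinals.
\item \textup{(Covering)} For each formula $\varphi(\zeta,\xi)$ and all values of its further set and index parameters,
$$\exists\delta\,\forall\xi\,\bigl(\exists\zeta\,\varphi\to\exists\zeta\,([\zeta\in F(\xi,\delta,\beta)]\wedge\varphi)\bigr).$$
Here $F:\kappa^3\to\mathcal{P}(\kappa)$ depends only on the formula $\varphi$, and $|F(\xi,\delta,\beta')|\leq|\beta'|$ for all arguments.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\beta_0$ with $B=w(\beta_0)$, and let $\beta:=\max(\beta_0,\omega,|A|)$.

Item (i) holds because the map from truth values to $B$ is monotone and preserves finite meets and $\bot$. Item (ii) follows from Lemma~\ref{indices}(iii) and the formula for membership in a canonical name.

For (iii), we show by induction on the $B$-name $\tau$ that $\tau=w(\xi)$ implies $\val{\rk\tau\leq\rho(\xi)}_B=1$. Let $\sigma\in\partial_0(\tau)$. Then $\sigma\in\{\sigma\}\in(\sigma,\tau(\sigma))\in\tau$. Three applications of Lemma~\ref{indices}(ii) give $\eta$ with $[\eta<\xi]$ and $\sigma=w(\eta)$. So $\rk\sigma\leq\rho(\eta)<\rho(\xi)$ has value $1$, as required. Since every name has the form $w(\xi)$, item (iii) follows.

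For (iv), let $\ul{\chi}$ and $\ul{x}$ be the index and set parameters of $\varphi$. Let $\psi(\zeta,\xi,\upsilon,\beta_0,\ul{\chi},\ul{\epsilon})$ be the formula saying that $w(\upsilon)$ is the value of $\varphi(\zeta,\xi,\ul{\chi},w(\ul{\epsilon}))$ over the algebra $(w(\beta_0),\subseteq)$. Using a bijective coding of tuples by ordinals, define
$$F(\xi,\langle\ul{\chi},\ul{\epsilon}\rangle,\beta'):=\bigcup_{\upsilon,\upsilon'\leq\beta'}F_\psi(\xi,\upsilon,\upsilon',\ul{\chi},\ul{\epsilon})$$
if $\beta'\geq\max(\omega,|A|)$, and let $F$ be empty otherwise. (If $\varphi$ has no parameters, add a dummy one.) The size bound is clear.

Given the parameters, write $\ul{x}=w(\ul{\epsilon})$ and put $\delta:=\langle\ul{\chi},\ul{\epsilon}\rangle$. For any $\xi$ and $\zeta$, the value $U:=\val{\varphi(\zeta,\xi)}_B$ belongs to $w(\beta_0)$. So $U=w(\upsilon)$ for some $\upsilon$ with $[\upsilon<\beta_0]$. By Lemma~\ref{indices}(iv) and (i), there is $\zeta'$ with $[\zeta'\in F(\xi,\delta,\beta)]$ and $\val{\varphi(\zeta',\xi)}_B=U$. Hence $U$ is below the value of the conclusion. Taking the join over $\zeta$ proves (iv).
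\end{proof}

\subsection{Recovering the ground structure}
In this subsection and the next we argue \emph{classically inside $N$}. We use Lemma~\ref{N}(i) without mention. The letter $\gamma$ ranges over the ordinals of $N$.

By Lemma~\ref{N}(ii), $[\eta<\xi]$ implies $\rho(\eta)<\rho(\xi)$, and $[\eta\leq\xi]$ implies $\rho(\eta)\leq\rho(\xi)$. Moreover
\begin{equation}\label{min}
\gamma\leq\rho(\xi)\ \text{ and }\ \gamma\leq\rho(\eta)\quad\Longrightarrow\quad\gamma\leq\rho(\min(\xi,\eta)).
\end{equation}
This follows by induction on $\gamma$. For $\gamma'<\gamma$ there are $\xi',\eta'$ with $[\xi'<\xi]$, $[\eta'<\eta]$ and $\rho(\xi'),\rho(\eta')\geq\gamma'$. Then $[\min(\xi',\eta')<\min(\xi,\eta)]$, so the induction hypothesis gives $\rho(\min(\xi,\eta))>\gamma'$.

Let $\Phi$ be a relation of the metatheory applied to some indices. We say that $\Phi$ is \emph{$\theta$-small} if
$$\forall\gamma\,\exists\zeta\,\bigl(\gamma\leq\rho(\zeta)\wedge[\Phi\Rightarrow\zeta\leq\theta]\bigr),$$
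and \emph{small} if it is $\theta$-small for some $\theta$.

\begin{lemma}\label{small}\leavevmode
\begin{enumerate}
\item If $\Psi$ is $\theta$-small, $[\Phi\Rightarrow\Psi]$ and $[\theta\leq\theta']$, then $\Phi$ is $\theta'$-small.
\item If $[\neg\Phi]$, then $\Phi$ is small. If $[\Phi]$, then $\Phi$ is not small.
\item If $\Phi$ and $\Psi$ are small, so is $\Phi\vee\Psi$.
\item One of $\Phi$ and $\neg\Phi$ is small.
\item There is an index $\theta_0$ such that every small $\Phi$ is $\theta_0$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is immediate. The first half of (ii) is Lemma~\ref{N}(iii). For the second half, $[\Phi]$ and $[\Phi\Rightarrow\zeta\leq\theta]$ give $\rho(\zeta)\leq\rho(\theta)$. For (iii), take the maximum of the two bounds and the minimum of the two witnesses, and use \eqref{min}.

(iv) Suppose that $\Phi$ is not small. For each $\xi$, let $g(\xi)$ be the least $\gamma$ for which no $\zeta$ satisfies both $\gamma\leq\rho(\zeta)$ and $[\Phi\Rightarrow\zeta\leq\xi]$. Apply Covering to the formula $g(\xi)\leq\rho(\zeta)$, obtaining $F$ and $\delta$. We show that $\neg\Phi$ is $\theta$-small for $\theta:=\sup F(0,\delta,\beta)$. This is an index term because $\kappa$ is regular.

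Given $\gamma$, take $\eta$ with $\gamma\leq\rho(\eta)$. Let $\xi$ be the value of the index function which returns $\eta$ if $\Phi$ holds and $0$ otherwise. Then $[\Phi\Rightarrow\eta\leq\xi]$, so $\gamma<g(\xi)$. By Lemma~\ref{N}(iii) and Covering, there is $\zeta$ with $g(\xi)\leq\rho(\zeta)$ and $[\zeta\in F(\xi,\delta,\beta)]$. Since $[\neg\Phi\Rightarrow\xi=0]$, we get $[\neg\Phi\Rightarrow\zeta\leq\theta]$, as required.

(v) Apply Covering to the formula ``the relation $\xi=0$ is $\zeta$-small'', obtaining $F$ and $\delta$. Put $\theta_0:=\sup(F(0,\delta,\beta)\cup F(1,\delta,\beta))$. Given a small $\Phi$, let $\xi$ be the value of the index function which returns $0$ if $\Phi$ holds and $1$ otherwise. Then $[\Phi\Leftrightarrow\xi=0]$. So $\Phi$ is $\zeta$-small for some $\zeta$ with $[\zeta\in F(\xi,\delta,\beta)]$. As $[\zeta\leq\theta_0]$, we conclude by (i).
\end{proof}

Write $\Phi^*$ for the statement that $\neg\Phi$ is small. By Lemma~\ref{small}(i)--(iv), the operation $\Phi\mapsto\Phi^*$ commutes with the propositional connectives, and $[\Phi]$ implies $\Phi^*$. Hence \emph{every universal sentence true of $\kappa$, with all its functions and relations, holds of the indices when relations are starred}. In particular $=^*$ is a congruence, and $<^*$ is a linear order modulo $=^*$.

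\begin{lemma}\label{collapse}
There is a definable map $\pi$ from the indices onto $\Ord$ such that $\pi(\xi)<\pi(\eta)$ if and only if $\xi<^*\eta$.
\end{lemma}
\begin{proof}
Let $\sigma(\xi):=\rho(\theta_0+1+\xi)$, and suppose $\xi<^*\eta$. Then the relation $\xi\geq\eta$ is $\theta_0$-small. So there is $\zeta$ with $\sigma(\xi)\leq\rho(\zeta)$ and $[\xi\geq\eta\Rightarrow\zeta\leq\theta_0]$.

Put $\zeta':=\min(\zeta,\theta_0+1+\xi)$. By \eqref{min}, $\sigma(\xi)\leq\rho(\zeta')$. Distinguishing the cases $\xi<\eta$ and $\xi\geq\eta$ in the metatheory, we obtain $[\zeta'<\theta_0+1+\eta]$. Hence $\sigma(\xi)<\sigma(\eta)$. The same argument, starting from the smallness of $\xi>\eta$, shows that $\xi\leq^*\eta$ implies $\sigma(\xi)\leq\sigma(\eta)$.

So $\sigma$ induces an order embedding into $\Ord$. Its range is unbounded because $\rho(\xi)\leq\sigma(\xi)$. Let $\pi(\xi)$ be the order type of the set of values of $\sigma$ below $\sigma(\xi)$.
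\end{proof}

Through $\pi$, every function $f$ and relation $\Phi$ on $\kappa$ induces a class function $f^*$ or a class relation $\Phi^*$ on the ordinals of $N$. The relation $<^*$ becomes the usual order, and all true universal sentences continue to hold. We call this \emph{transfer}.

For example, the ordinal successor function is transferred to the ordinal successor function. Also $\omega^*=\omega$, because by transfer $\omega^*$ is a nonzero limit ordinal all of whose nonzero elements are successors.

\subsection{Woodin's argument}
\begin{lemma}\label{woodin}
$N$ satisfies $\Id$.
\end{lemma}
\begin{proof}
We first choose some functions in the metatheory. For infinite $\nu<\kappa$, let $s(\nu)$ be the least cardinal above $\nu$. Choose an injection $\eta\to\nu$ for every $\eta<s(\nu)$. For every $\eta$ of cofinality $\omega$, choose a cofinal $\omega$-sequence, together with a function which finds a term of that sequence above a given element of $\eta$.

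By Ulam's theorem, the ordinals of cofinality $\omega$ below $s(\nu)$ can be split into stationary sets indexed by $\nu$. Let $p(\nu,\eta)<\nu$ be the index of the piece containing $\eta$, and put $p(\nu,\eta):=\nu$ for all other $\eta$.

For each function $F$ occurring in Covering, stationarity provides a function $m_F$ with the following property. If $\omega\leq\beta'\leq\nu$, $\iota<\nu$ and $\alpha<s(\nu)$, then $\eta:=m_F(\nu,\beta',\delta,\iota,\alpha)$ satisfies
$$\alpha<\eta<s(\nu),\qquad p(\nu,\eta)=\iota,\qquad F(\xi,\delta,\beta')\cap s(\nu)\subseteq\eta\ \text{ for all }\xi<\eta.$$
Indeed $|F(\xi,\delta,\beta')|<s(\nu)$, so the last requirement holds on a club in $s(\nu)$. All the properties just listed are universal sentences about the chosen functions and the relation $\zeta\in F(\xi,\delta,\beta')$.

Now argue in $N$, and suppose that $j$ is not the identity. Classically, $j$ then moves a least ordinal $c$. Let $\nu$ be the supremum of the iterates of $\max(c,\pi(\beta))$ under $j$, so that $j\nu=\nu$. Put
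$$\mu:=s^*(\nu),\qquad S_\iota:=\{\eta<\mu\mid p^*(\nu,\eta)=\iota\}\quad(\iota<c).$$
The sets $S_\iota$ are pairwise disjoint. By transfer, their elements have cofinality $\omega$, we have $\nu<\mu$, and every ordinal below $\mu$ injects into $\nu$. We claim:
\begin{equation}\label{stat}
\text{for all }G:\mu\to\mu,\ \alpha<\mu,\ \iota<c,\text{ some }\eta\in S_\iota\text{ above }\alpha\text{ is closed under }G.
\end{equation}
To see this, apply Covering to the formula $G(\pi(\xi))=\pi(\zeta)$. We obtain $F$ and $\delta$ such that, for every $\gamma<\mu$, the transferred relation ``$G(\gamma)\in F(\gamma,\pi(\delta),\pi(\beta))$'' holds. By transfer, $\eta:=m_F^*(\nu,\pi(\beta),\pi(\delta),\iota,\alpha)$ is as required.

By \eqref{stat}, no smaller ordinal maps onto $\mu$. So $\mu$ is the least cardinal above $\nu$, and therefore $j\mu=\mu$.

Let $(T_\iota)_{\iota<jc}$ be the image of the sequence $(S_\iota)_{\iota<c}$ under $j$. By elementarity, the sets $T_\iota$ are pairwise disjoint, consist of ordinals of cofinality $\omega$, and satisfy the analogue of \eqref{stat}. Since $c<jc$, there is $\eta\in T_c$ closed under the restriction of $j$ to $\mu$.

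As $\eta$ has cofinality $\omega$, we have $j\eta=\sup_{\gamma<\eta}j\gamma=\eta$. From $j\eta\in j(\bigcup_{\iota<c}S_\iota)$ we get $\eta\in S_\iota$ for some $\iota<c$. Then $\eta=j\eta\in T_{j\iota}=T_\iota$. This contradicts $T_\iota\cap T_c=\emptyset$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\mathbb{A}$ be an implicative algebra with $|A|<\kappa$, where $\kappa$ is strongly inaccessible. If $J$ is an elementary self-embedding of the implicative model $\W$, then $\forall x\,J(x,x)$ is valid.
\end{theorem}
\begin{proof}
Lemma~\ref{woodin} is a classical derivation from finitely many formulas having value $1$ in $N$. So it is valid in $\W$ that $\val{\Id}_{B_L}=1$ for every transitive $L$ with $jL=L$. Since $\W$ validates $\IZF(j)$, Lemma~\ref{closed} and Theorem~\ref{main} show that $\Id$ is valid.
\end{proof}

\section{Elementary endomorphisms in toposes from triposes}
In \cite{MM}, the model $\W$ is regarded as an object $(\W,[=_{\W}])$ of the topos $\mathbf{Set}[\mathsf{P}_{\mathbb{A}}]$, equipped with a membership relation. An endomorphism of this object is represented by a function $J:\W\times\W\to A$ which is validly a functional relation respecting equality. It is elementary in the internal logic precisely when $J$ is an elementary self-embedding. It is the identity precisely when $\forall x\,J(x,x)$ is valid. Since every $\mathbf{Set}$-based tripos is isomorphic to an implicative one \cite{Miq2}, Theorem~\ref{rigid} gives the following.

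\begin{corollary}
Assume that there are arbitrarily large strongly inaccessible cardinals. In every topos obtained from a $\mathbf{Set}$-based tripos, the implicative models of $\IZF$ have no elementary endomorphism other than the identity.
\end{corollary}

\begin{remark}
Two questions are not answered here. First, Lemma~\ref{fixed} uses that the target of $j$ is the whole universe. So we do not determine the strength of an embedding into an inner model when no critical point is assumed. Second, Collection is used in Lemma~\ref{lift}. We make no claim about the theory with Replacement in its place, whose strength is the subject of a problem of Friedman and \v{S}\v{c}edrov \cite{FS85}.
\end{remark}

\end{document}
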